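\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A local Borg--Marchenko theorem for ground states]{A sharp local Borg--Marchenko theorem for Gross--Pitaevskii ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gross--Pitaevskii equation, inverse spectral theory, local uniqueness, M\"obius inversion}
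\subjclass[2020]{Primary 34A55, 34B15; Secondary 35Q55, 11M26}

\begin{abstract}
Let $u$ be the positive solution of $-u''+Vu+u^3=Eu$ on $(0,1)$ with Dirichlet conditions. We prove that two bounded potentials which are $C^2$ near $0$ coincide on $(0,a)$ if and only if their slopes $u'(0)$ differ by $O(\E^{-(1-\eps)a\sqrt{2E}})$ as $E\to\infty$, for every $\eps>0$. This answers a question of Ren. The statement is false for $C^{1,1}$ potentials, and we classify the counterexamples by functions satisfying $p(2x)=p(x)$. For potentials in $W^{2,q}$, $q>2$, the absence of rougher ambiguities is equivalent to the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The basic uniqueness result of one-dimensional inverse spectral theory states that a half-line Schr\"odinger operator is determined by its Weyl function $m$. It goes back to Borg \cite{Bo} and Marchenko \cite{M52}. Its local form was found much later by Simon \cite{Si}: two potentials coincide on $(0,a)$ if and only if $m_1(-\kappa^2)-m_2(-\kappa^2)=O(\E^{-2(1-\eps)a\kappa})$ as $\kappa\to\infty$, for all $\eps>0$. Shorter proofs were given by Gesztesy and Simon \cite{GS} and by Bennewitz \cite{Be}. None of these results needs any smoothness of the potential.

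For a nonlinear equation, the role of the spectral data is played by a branch of solutions. The recovery of an $x$-independent nonlinearity from such a branch was studied by Iwasaki and Kamimura \cite{IK} and by Shibata \cite{Sh}, among others. Coefficients depending on $x$ are usually recovered by linearizing the Dirichlet-to-Neumann map, which requires dimension at least two and a large family of boundary inputs (see \cite{KU}, \cite{LLLS}). In a recent survey, Ren \cite[Sect.~4]{Ren} asked whether a local Borg--Marchenko theorem holds for smooth potentials when the Weyl function is replaced by the boundary slope of a nonlinear ground state. We know of no earlier result on this question.

Here we answer it affirmatively and determine exactly how much smoothness is needed. Following Simon's strategy, we represent the data as an integral transform of a kernel which determines the potential locally. In the present case the transform has the Fermi weight $(\E^{sx}+1)^{-1}$ instead of $\E^{-sx}$. Its Mellin symbol contains the factor $(1-2^{1-z})\zeta(z)$, and the zeros of this factor obstruct uniqueness. That the null functions of this transform encode the Riemann hypothesis was observed by Salem \cite{Sa}. For another inverse spectral problem tied to the zeros of $\zeta$ we refer to Lapidus and Maier \cite{LM}.

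Let $V\in L^\infty(0,1)$ be real, and let $E$ be larger than the first Dirichlet eigenvalue of $-d^2/dx^2+V$. Then the problem
\beq\label{GP}
-u''+Vu+u^3=Eu,\qquad u(0)=u(1)=0,
\eeq
has a unique positive solution \cite{BO}, called the ground state. Our data are
\[
N_V(E):=u'(0).
\]
Throughout we put $s=\sqrt{2E}$ and $k=s/2$. As in \cite{Si}, we write $\tO(\E^{-as})$ for a quantity which is $O(\E^{-(1-\eps)as})$ as $s\to+\infty$, for every $\eps>0$.

\begin{definition}
Let $0<a\le1$. We write $V_1\sim_a V_2$ if $N_{V_1}(E)-N_{V_2}(E)=\tO(\E^{-as})$.
\end{definition}

Since $N_{V+c}(E+c)=N_V(E)$, this relation is unaffected if one constant is added to both potentials.

\begin{definition}
Let $2<q\le\infty$. We say that a real $V\in L^\infty(0,1)$ belongs to $\cV^q$ if $V\in W^{2,q}(0,b)$ for some $b>0$. We denote by $\cP^q$ the space of real $p\in L^q_{\mathrm{loc}}(0,\infty)$ such that
\[
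p(2x)=p(x)\ \text{ a.e.},\qquad \int_1^2p(x)\frac{dx}{x}=0.
\]
\end{definition}

Thus $\cV^\infty$ consists of the bounded potentials which are $C^{1,1}$ near $0$. A typical element of $\cP^\infty$ is $\cos(2\pi\log_2x)$.

Ren's question is whether $V_1\sim_aV_2$ implies $V_1=V_2$ on $(0,a)$ for smooth potentials. We show that it does as soon as the potentials are $C^2$ near $0$ (Theorem~\ref{thmC2}). In $\cV^\infty$ it does not, and the ambiguity is described completely by one function $p\in\cP^\infty$ (Theorems~\ref{thmclass} and \ref{thmnon}). The class $W^{2,q}$ is the subject of Theorem~\ref{thmRH}. We do not treat stability under measurement errors, which is also asked about in \cite{Ren}.

We will work with $v=u/\sqrt E$, which solves
\beq\label{veq}
v''=Vv+\frac{s^2}{2}(v^3-v).
\eeq
Functions on $(0,1)$ are extended by zero when necessary, and we set
\[
\cL g(s)=\int_0^\infty g(x)\E^{-sx}dx,\qquad \cF g(s)=\int_0^\infty\frac{g(x)}{\E^{sx}+1}dx.
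\]
We shall use the following fact \cite[Appendix~2]{Si}: if $g\in L^1(0,\infty)$ has compact support, then
\beq\label{laplace}
\cL g(s)=\tO(\E^{-as})\quad\Longrightarrow\quad g=0\ \text{ a.e.\ on }(0,a).
\eeq

\section{The direct problem}

\subsection{Properties of the ground states}

Consider a family of real solutions $v=v(\cdot,s)$ of \eqref{veq} on $[0,a]$, defined for all large $s$. We call it a \emph{boundary layer} if $v(0)=0$, $0<v\le2$ on $(0,a)$, and $v\to1$ locally uniformly in $(0,a)$ as $s\to\infty$. The model case is $v=\tanh kx$ for $V=0$.

\begin{lemma}\label{lemlayer}
Let $V\in L^\infty(0,1)$.
\begin{enumerate}[(i)]
\item The rescaled ground states form a boundary layer on $[0,1]$, and they satisfy $v^2\le1+\|V\|_\infty/E$.
\item Any two boundary layers on $[0,a]$ satisfy $v_1'(0)-v_2'(0)=\tO(\E^{-as})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the open set where $v^2>1+\|V\|_\infty/E$ the function $v$ is convex, so this set is empty. For the lower bound, let $[x_0-\delta,x_0+\delta]\subset(0,1)$ and put $\gamma(x)=\cos(\pi(x-x_0)/(2\delta))$. The quotient $v/\gamma$ attains its minimum over this interval at an interior point $x_1$, and
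\[
\big(\gamma^2(v/\gamma)'\big)'=\gamma v\Big(V+E(v^2-1)+\frac{\pi^2}{4\delta^2}\Big).
\]
The right-hand side cannot be negative a.e.\ near $x_1$. Hence
\[
v(x_0)^2\ge v(x_1)^2\ge1-\frac1E\Big(\|V\|_\infty+\frac{\pi^2}{4\delta^2}\Big).
\]

(ii) From $|v_j|\le2$ and $|v_j''|\le Cs^2$ we get $|v_j'|\le Cs$. For given $s$ we may assume $v_2'(0)>v_1'(0)>0$. Put $y=v_2/v_1-1$ and $z=v_1v_2'-v_2v_1'$. Then $y(0+)>0$, $z(0)=0$, and
\[
y'=\frac{z}{v_1^2},\qquad z'=\frac{s^2}{2}v_1^2v_2(v_1+v_2)y.
\]
Therefore $y$ and $z$ are increasing. For large $s$ we have $(sy+z)'\ge(1-\eps)s(sy+z)$ on $[\eps,a-\eps]$, while $sy+z\le Cs$ at $a-\eps$. Thus $y(0+)\le C\E^{-(1-\eps)(a-2\eps)s}$. It remains to note that $v_2'(0)-v_1'(0)=v_1'(0)y(0+)$.
\end{proof}

\begin{corollary}\label{coreasy}
If $V_1,V_2\in L^\infty(0,1)$ coincide a.e.\ on $(0,a)$, then $V_1\sim_aV_2$.
\end{corollary}

\subsection{Estimates for the Jost solutions}

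In the rest of this section $k=\nu+\I\sigma$ is complex and $K\ge1$ is fixed. Constants $C$ and $O$-terms depend only on $K$. We assume $\nu\ge\nu_0$, where $\nu_0\ge2$ is sufficiently large depending on $K$.

For large $|\sigma|$ the poles of $\tanh kx$ come close to the interval $[0,1]$. We measure their effect by
\[
\omega(x)=\frac{\E^{\nu x}}{|\cosh kx|}=\frac{2}{|1+\E^{-2kx}|}.
\]

\begin{lemma}\label{lemomega}
We have $1\le\omega(x)\le C/x$ on $(0,1]$ and $\|\omega\|_{L^2(0,1)}\le C|k|^{1/4}$.
\end{lemma}

\begin{proof}
With $t=\E^{-2\nu x}$ we have $|1+\E^{-2kx}|^2=(1-t)^2+4t\cos^2\sigma x$. This is at least $\cos^2\sigma x$ and at least $(1-t)^2\ge x^2/4$. Hence $\omega^2\le C/(x^2+\cos^2\sigma x)$. The part of $\int_0^1\omega^2dx$ where $|\sigma|x\le1$ is bounded. The part where $j\le|\sigma|x\le j+1$, with $1\le j\le|\sigma|$, is at most $C/j$. So $\int_0^1\omega^2dx\le C\log(2+|\sigma|)\le C|k|^{1/2}$.
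\end{proof}

Let $W\in C[0,1]$ be complex-valued with $|W|\le K$, and extend it by zero for $x>1$. Consider the linear equation
\beq\label{lin}
y''=(k^2+W)y.
\eeq
Let $\psi$ be the solution with $\psi(0)=1$, $\psi'(0)=0$. Let $\phi$ be the Jost solution, which equals $\E^{-kx}$ for $x\ge1$ (cf.\ \cite[Ch.~3]{M}). Set
\[
\chi=-\frac{\phi}{\phi'(0)},\qquad\Theta=\frac{\chi}{\psi}.
\]
Then $\psi'\chi-\psi\chi'=1$ and $\Theta'=-\psi^{-2}$. For $W=0$ the function $\Theta$ is
\beq\label{theta0}
\Theta_0(x)=\frac{2}{k(\E^{2kx}+1)}.
\eeq

\begin{lemma}\label{lemjost}
The following estimates hold on $[0,1]$.
\begin{enumerate}[(i)]
\item $\psi=(1+O(|k|^{-1}))\cosh kx$ and $k\chi=(1+O(|k|^{-1}))\E^{-kx}$. In particular, $\psi$ has no zeros, and $|\Theta|\le C|k|^{-1}\omega\,\E^{-2\nu x}$.
\item Let $|W_1-W_2|\le d\,\E^{2\theta\nu x}$, where $\theta\in\{0,1\}$. Then
\begin{gather*}
|\psi_1-\psi_2|\le\frac{Cd}{|k|}\,x\,\E^{(2\theta+1)\nu x},\qquad
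|\chi_1-\chi_2|\le\frac{Cd}{|k|^2}\,\E^{(2\theta-1)\nu x},\\
|\Theta_1-\Theta_2|\le\frac{Cd}{|k|^2}\,\omega\,\E^{2(\theta-1)\nu x}.
\end{gather*}
\item If $W$ is Lipschitz on $[0,1]$ with constant $K$, and $J(x)=\int_0^xW(y)dy$, then
\[
k(\Theta-\Theta_0)=-\frac{J(x)}{2k\cosh^2kx}+O(\omega|k|^{-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $m=\E^{kx}\phi$ we have
\begin{align}
\psi(x)&=\cosh kx+\frac1k\int_0^x\sinh k(x-y)\,W(y)\psi(y)dy,\label{volpsi}\\
m(x)&=1+\frac1{2k}\int_x^1(1-\E^{-2k(y-x)})W(y)m(y)dy,\label{volm}\\
\phi'(0)&=-k-\frac12\int_0^1(1+\E^{-2ky})W(y)m(y)dy.\label{volphi}
\end{align}
Gronwall's inequality gives $\psi=\cosh kx+O(x\E^{\nu x}/|k|)$ and $m=1+O(|k|^{-1})$. Since $x\omega\le C$, item (i) follows.

The first estimate in (ii) follows from \eqref{volpsi} in the same way. The difference $\chi_1-\chi_2$ decays at infinity and has zero derivative at $0$. Hence
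\[
(\chi_1-\chi_2)(x)=-\int_0^1\psi_1(\min\{x,y\})\chi_1(\max\{x,y\})(W_1-W_2)(y)\chi_2(y)dy.
\]
The Green function here is $O(\E^{-\nu|x-y|}/|k|)$, and $(2\theta-1)y-|x-y|\le(2\theta-1)x$. This gives the second estimate. For the third one write
\[
\Theta_1-\Theta_2=\frac{\chi_1-\chi_2}{\psi_1}-\Theta_2\frac{\psi_1-\psi_2}{\psi_1}
\]
and use $x\omega\le C$ again.

To prove (iii), iterate \eqref{volpsi} once. We have $2\sinh k(x-y)\cosh ky=\sinh kx+\sinh k(x-2y)$, and
\[
\int_0^x\sinh k(x-2y)W(y)dy=\frac1{2k}\int_0^x(\cosh k(x-2y)-\cosh kx)W'(y)dy.
\]
Therefore
\[
\psi=\cosh kx+\frac{J}{2k}\sinh kx+O(x\E^{\nu x}|k|^{-2}).
\]
One iteration and one integration by parts in \eqref{volm}, \eqref{volphi} give
\[
k\chi=\E^{-kx}\Big(1-\frac{J}{2k}+O(|k|^{-2})\Big).
\]
Since $|J\tanh kx|\le Cx\omega\le C$, division yields
\[
k\Theta=\frac{\E^{-kx}}{\cosh kx}\Big(1-\frac{J}{2k}(1+\tanh kx)+O(|k|^{-2})\Big),
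\]
which is the claim.
\end{proof}

\subsection{Analytic continuation of a boundary layer}

Denote by $\cH_K$ the set of real $V\in W^{2,2}(0,1)$ with $V(0)=0$ and $|V'(0)|+\|V''\|_2\le K$. For such $V$ we have $|V|,|V'|\le K$.

We look for a solution of \eqref{veq} in the form $v=\psi'/(k\psi)$, with an unknown potential $W$ in \eqref{lin}. (For linear $V$ this is the familiar Riccati form of the second Painlev\'e equation.) Then
\beq\label{ricc}
v'=k(1-v^2)+\frac Wk,\qquad v''=2k^2(v^3-v)-2Wv+\frac{W'}k.
\eeq
So \eqref{veq} holds provided $r=2W+V$ satisfies $r'=2kvr+V'$, that is, $(r/\psi^2)'=V'/\psi^2$. Since $\Theta'=-\psi^{-2}$, one solution of the last equation is
\beq\label{defr}
r[W,V](x)=-V'(x)\psi(x)\chi(x)-\psi(x)^2\int_x^1V''(y)\Theta(y)dy.
\eeq
It is important that only the first power of $1/\psi$ occurs in this formula.

\begin{lemma}\label{lemfix}
Let $V\in\cH_K$. The equation $W=\frac12(r[W,V]-V)$ has a unique continuous solution $W_V$ with $|W_V|\le K$. It is analytic in $k$, real for real $k$, and
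\beq\label{Wclose}
|W_V+V/2|\le C|k|^{-3/4}.
\eeq
If $V_1,V_2\in\cH_K$ and $V_1'(0)=V_2'(0)$, then
\beq\label{Wlip}
|W_{V_1}-W_{V_2}|(x)\le C\E^{2\nu x}\,\|\E^{-2\nu\,\cdot}(V_1''-V_2'')\|_2 .
\eeq
For real $k$ the function $v=\psi'/(k\psi)$ associated with $W_V$ is a boundary layer on $[0,1]$.
\end{lemma}

\begin{proof}
Lemmas \ref{lemomega} and \ref{lemjost}\,(i) give $|r[W,V]|\le C|k|^{-3/4}$. Hence the right-hand side of the equation preserves the ball $|W|\le K$, and \eqref{Wclose} holds for a fixed point. Put $\|W\|_*=\sup_x\E^{-2\nu x}|W(x)|$. Lemma \ref{lemjost}\,(ii) with $\theta=1$, applied to each factor in \eqref{defr}, shows that
\beq\label{rlip}
\|r[W_1,V]-r[W_2,V]\|_*\le C|k|^{-7/4}\|W_1-W_2\|_* .
\eeq
So we have a contraction. Its iterates starting from $0$ are uniformly bounded, analytic in $k$, and real for real $k$. The same is then true for their limit.

Next let $f=V_1''-V_2''$ and $d=\|\E^{-2\nu\,\cdot}f\|_2$. Both $|V_1-V_2|$ and $|V_1'-V_2'|$ are at most $d\,\E^{2\nu x}$. Moreover, $\int_0^1|f\Theta|dy\le C|k|^{-3/4}d$. Thus $\|r[W,V_1]-r[W,V_2]\|_*\le Cd$, which together with \eqref{rlip} gives \eqref{Wlip}.

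Finally, let $k$ be real. Differentiating \eqref{volpsi} we get $\psi'=k\sinh kx+O(x\E^{kx})$. Since $x\le C\tanh kx$, it follows that $v=(1+O(k^{-1}))\tanh kx$.
\end{proof}

Let $\Theta$ now correspond to $W_V$. For $\re s\ge\tau_0:=2\nu_0$ define
\beq\label{defR}
R_V(s)=\frac k2V'(0)(\Theta-\Theta_0)(0)+\frac k2\int_0^1V''(x)(\Theta-\Theta_0)(x)dx .
\eeq
This function is analytic, and it is real for real $s$.

\begin{lemma}\label{lemR}
Let $V\in\cH_K$. For real $s\to\infty$,
\beq\label{NR}
N_V(E)=\frac E{\sqrt2}-\frac{V'(0)+2\cF[V''](s)+2R_V(s)}{\sqrt E}+\tO(\E^{-s}).
\eeq
For $\tau=\re s\ge\tau_0$ we have
\beq\label{RL1}
|R_V(s)|\le C\tau^{-3/2},\qquad\int_\R|R_V(\tau+\I\xi)|d\xi\le C\tau^{-1/2}.
\eeq
If $V_1,V_2\in\cH_K$ and $V_1'(0)=V_2'(0)$, then
\beq\label{Rlip}
|R_{V_1}(s)-R_{V_2}(s)|\le C|s|^{-3/4}\|\E^{-\tau\,\cdot}(V_1''-V_2'')\|_2 .
\eeq
\end{lemma}

\begin{proof}
By \eqref{ricc}, the boundary layer from Lemma \ref{lemfix} has $v'(0)=k+r(0)/(2k)$. By \eqref{defr} and \eqref{theta0},
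\[
-k\,r(0)=V'(0)+2\cF[V''](s)+2R_V(s).
\]
Since $E=2k^2$, formula \eqref{NR} follows from Lemma \ref{lemlayer}.

Now replace $W_V$ by $-V/2$ in \eqref{defR}. By \eqref{Wclose} and Lemma \ref{lemjost}\,(ii) with $\theta=0$, the error is $O(|s|^{-3/2})$. Apply Lemma \ref{lemjost}\,(iii) with $J=-\frac12\int_0^xV=O(x^2)$, and expand $\cosh^{-2}kx=4\sum_{n\ge1}(-1)^{n-1}n\E^{-nsx}$. This gives
\[
R_V(s)=-\frac2s\sum_{n\ge1}(-1)^{n-1}n\,\cL[V''J](ns)+O(|s|^{-3/2}).
\]
By the Cauchy--Schwarz inequality, $|\cL[V''J](ns)|\le C(n\tau)^{-5/2}$, which proves the first bound in \eqref{RL1}. By Plancherel's theorem, the $L^2$ norm of $\cL[V''J](ns)$ on the line $\re s=\tau$ equals
\[
(2\pi/n)^{1/2}\|\E^{-n\tau\,\cdot}V''J\|_2\le Cn^{-5/2}\tau^{-2}.
\]
The $L^2$ norm of $1/s$ on this line is $C\tau^{-1/2}$, and the second bound follows.

Finally, with $f=V_1''-V_2''$,
\[
\frac2k(R_{V_1}-R_{V_2})=V_1'(0)(\Theta_1-\Theta_2)(0)+\int_0^1V_2''(\Theta_1-\Theta_2)dx+\int_0^1f(\Theta_1-\Theta_0)dx .
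\]
For the first two terms use \eqref{Wlip} and Lemma \ref{lemjost}\,(ii) with $\theta=1$. For the last one use the same lemma with $\theta=0$ and $W_2=0$. Each term is at most $C|k|^{-2}\|\omega\|_2\|\E^{-\tau\,\cdot}f\|_2$, which proves \eqref{Rlip}.
\end{proof}

\subsection{An integral representation of the data}

It remains to write $R_V$ as a Fermi transform. This is done by M\"obius inversion, as for the Lambert transform \cite{Wi}. Let $\mu$ be the M\"obius function and define $c_n$ by
\[
\sum_{n\ge1}\frac{c_n}{n^z}=\frac1{(1-2^{1-z})\zeta(z)}=\sum_{j\ge0}2^{j(1-z)}\sum_{n\ge1}\frac{\mu(n)}{n^z}.
\]
Then $\sum|c_n|n^{-z}<\infty$ for $z>1$. Since $(1-2^{1-z})\zeta(z)=\sum(-1)^{m-1}m^{-z}$, we also have
\beq\label{dirichlet}
\sum_{mn=l}(-1)^{m-1}c_n=\delta_{l,1}.
\eeq
For functions on $(0,1)$ introduce the norms
\[
\|g\|_{(\tau)}=\sup_{t\ge\tau}t^{1/2}\|\E^{-t\,\cdot}g\|_{L^2(0,1)},\qquad\tau\ge1.
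\]
They satisfy $\E^{-\tau}\|g\|_2\le\|g\|_{(\tau)}\le\|g\|_\infty$. The next theorem collects everything that we need from the direct problem.

\begin{theorem}[representation of the data]\label{thmrep}
With every real $V\in W^{2,2}(0,1)$ such that $V(0)=0$ one can associate a real function $A_V=V''+h_V$ on $(0,1)$ with the following properties.
\begin{enumerate}[\bf I.]
\item As $E\to\infty$,
\[
N_V(E)=\frac E{\sqrt2}-\frac{V'(0)}{\sqrt E}-\frac2{\sqrt E}\int_0^1\frac{A_V(x)}{\E^{\sqrt{2E}\,x}+1}dx+\tO(\E^{-\sqrt{2E}}).
\]
\item The function $h_V$ is continuous, and $|h_V(x)|\le Cx^{1/2}$ for $V\in\cH_K$.
\item If $V_1,V_2\in\cH_K$ and $V_1'(0)=V_2'(0)$, then for all $\tau\ge\tau_1=\tau_1(K)$,
\[
\|h_{V_1}-h_{V_2}\|_{(\tau)}\le\tfrac12\|V_1''-V_2''\|_{(\tau)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S_V(s)=\sum_nc_nR_V(ns)$. By \eqref{RL1} this series converges uniformly for $\re s\ge\tau_0$. Its sum is bounded, and its $L^1$ norm on the line $\re s=\tau$ is at most
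\[
C\sum_n|c_n|n^{-1}(n\tau)^{-1/2}\le C\tau^{-1/2}.
\]
By the Paley--Wiener theorem, $S_V=\cL h_V$ for a real function $h_V$ with $\E^{-\tau_0x}h_V\in L^2(0,\infty)$. This function does not depend on $K$, because $W_V$ does not when $\re k$ is large. Fourier inversion shows that $h_V$ is continuous and $|h_V(x)|\le C\tau^{-1/2}\E^{\tau x}$ for all $\tau>\tau_0$. The choice $\tau=2\tau_0/x$ gives {\bf II}.

For real $s>\tau_0$, dominated convergence and \eqref{dirichlet} yield
\[
\cF h_V(s)=\sum_m(-1)^{m-1}S_V(ms)=R_V(s).
\]
Here the double series converges absolutely by \eqref{RL1}. The contribution of $x>1$ to $\cF h_V$ is $O(\E^{-s})$, so {\bf I} follows from \eqref{NR}.

Let $f=V_1''-V_2''$ and $t\ge\tau>\tau_0$. By \eqref{Rlip}, the $L^2$ norm of $R_{V_1}-R_{V_2}$ on the line $\re s=t$ is at most $Ct^{-3/4}\|f\|_{(\tau)}$. By Plancherel's theorem,
\[
\|\E^{-t\,\cdot}(h_{V_1}-h_{V_2})\|_2\le C\sum_n|c_n|n^{-1/2}(nt)^{-3/4}\|f\|_{(\tau)}\le Ct^{-3/4}\|f\|_{(\tau)}.
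\]
Hence $\|h_{V_1}-h_{V_2}\|_{(\tau)}\le C\tau^{-1/4}\|f\|_{(\tau)}$, which gives {\bf III}.
\end{proof}

\section{The inverse problem}

We first find out what the data say about $A_V$. Let $M(t)=\sum_{n\le t}\mu(n)$. We need two classical estimates. Unconditionally, $M(t)=O(t\E^{-c\sqrt{\log t}})$ for some $c>0$ \cite[Sect.~6.2]{MV}. Under the Riemann hypothesis, $M(t)=O(t^{1/2+\eps})$ for all $\eps>0$ \cite[Sect.~14.25]{Ti}. The way they are used below is familiar from the closure problem of Nyman and Beurling \cite{Beu}.

\begin{lemma}\label{lemfermi}
\begin{enumerate}[(i)]
\item If $p\in L^1_{\mathrm{loc}}(0,\infty)$ and $p(2x)=p(x)$ a.e., then
\[
\cF p(s)=\frac1s\int_1^2p(x)\frac{dx}x,\qquad s>0.
\]
\item Let $q=\infty$, or let $2<q<\infty$ and assume the Riemann hypothesis. If $g\in L^q(0,1)$ is real and $\cF g(s)=\tO(\E^{-as})$ with $0<a\le1$, then $g$ coincides a.e.\ on $(0,a)$ with some $p\in\cP^q$.
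\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi(y)=(\E^y+1)^{-1}$ and $\Psi(y)=(\E^y-1)^{-1}$, so that $\Phi(y)=\Psi(y)-2\Psi(2y)$.

(i) We have $\int_0^x|p|=O(x)$, so $\cF p$ is defined. A change of variables gives
\[
\int_\delta^\infty p(x)\Phi(sx)dx=\int_\delta^{2\delta}p(x)\Psi(sx)dx=\frac1s\int_1^2p(x)\frac{dx}x+O(\delta).
\]
Now let $\delta\to0$.

(ii) Since $\sum\mu(n)\Psi(ny)=\E^{-y}$, we have
\beq\label{mob}
\sum_{n\ge1}\mu(n)\Phi(ny)=\E^{-y}-2\E^{-2y},\qquad y>0.
\eeq
Let $q'$ be the exponent conjugate to $q$. By partial summation,
\[
\sum_{n>N}\mu(n)\Phi(ny)=-\int_N^\infty(M(t)-M(N))\,y\,\Phi'(ty)dt.
\]
The norm of $y\Phi'(ty)$ in $L^{q'}((0,\infty),dy)$ is $Ct^{-1-1/q'}$. Hence the norm of the left-hand side is at most
\[
C\int_N^\infty|M(t)|t^{-1-1/q'}dt+C|M(N)|N^{-1/q'}.
\]
In both cases this tends to zero. Thus \eqref{mob} converges in $L^{q'}(0,\infty)$, and we may integrate it against $g$:
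\[
\cL[g(\cdot)-g(\cdot/2)](s)=\cL g(s)-2\cL g(2s)=\sum_{n\ge1}\mu(n)\cF g(ns)=\tO(\E^{-as}).
\]
By \eqref{laplace}, $g(x)=g(x/2)$ a.e.\ on $(0,a)$. So $g$ coincides there with a function $p$ as in (i). Finally, $\cF p=\cF g+O(\E^{-as})$ decays exponentially, and (i) shows that $p\in\cP^q$.
\end{proof}

The kernel $A_V$, in turn, determines the potential locally.

\begin{lemma}\label{lemcausal}
Let $V_1,V_2\in\cH_K$ with $V_1'(0)=V_2'(0)$. If $A_{V_1}=A_{V_2}$ a.e.\ on $(0,a)$, then $V_1=V_2$ on $(0,a)$.
\end{lemma}

\begin{proof}
On $(0,a)$ the function $f=V_1''-V_2''$ equals $h_{V_2}-h_{V_1}$. It is therefore bounded there, and $\|f\|_{(\tau)}<\infty$. For large $\tau$, property {\bf III} gives
\[
\|f\|_{(\tau)}\le\tfrac12\|f\|_{(\tau)}+\tau^{1/2}\E^{-a\tau}\|f\|_2 .
\]
Hence $\|\E^{-\tau\,\cdot}f\|_2\le2\E^{-a\tau}\|f\|_2$. Letting $\tau\to\infty$ we get $f=0$ a.e.\ on $(0,a)$.
\end{proof}

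Away from the endpoint no smoothness is required. To see this we use a nonlinear version of the integral equation for the kernel of the transformation operator (cf.\ \cite[Ch.~1]{M}).

\begin{lemma}\label{leminterior}
Let $V_1,V_2\in L^\infty(0,1)$ and $V_1\sim_aV_2$. If $V_1=V_2$ a.e.\ on $(0,b)$ for some $b>0$, then $V_1=V_2$ a.e.\ on $(0,a)$.
\end{lemma}

\begin{proof}
Take $b$ maximal and suppose that $b<a$. In this proof constants depend on $V_1$, $V_2$, $a$, $b$, and $\delta>0$ is a small number which may decrease from line to line. On $(0,b)$ the difference $w=v_1-v_2$ of the rescaled ground states satisfies
\[
w''=Qw,\qquad Q=V_1+\frac{s^2}2(v_1^2+v_1v_2+v_2^2-1).
\]
By Lemma \ref{lemlayer}\,(i), $|Q|\le s^2+C$. Since $w(0)=0$, we obtain
\beq\label{wb}
|w(b)|\le|w'(0)|\E^{b\sqrt{s^2+C}}=O(\E^{-\delta s}).
\eeq

Let $V$ be either of the two potentials, regarded as a bounded Borel function on $\R$. Consider the equation
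\beq\label{Yeq}
Y(x,t)=-\frac12\sum_\pm\Big(V(x\pm t)+\int_0^tH(x\pm(t-t'),t')dt'\Big),
\eeq
where
\[
H=VB+\tfrac32Y*Y+\tfrac12Y*Y*B,\qquad B(x,t)=\int_0^tY(x,t')dt',
\]
and $*$ denotes convolution over $[0,t]$ in the second variable. For small $T$, the contraction principle gives a bounded Borel solution on $\R\times[0,T]$. Set $H=0$ for $t>T$, and use \eqref{Yeq} to extend $Y$ to a bounded function for all $t\ge0$.

Let $\beta=s^{-1}\cL Y=O(s^{-2})$, with the transform taken in $t$. Then \eqref{Yeq} reads
\[
\beta(x)=-\frac1{2s}\int_\R\E^{-s|x-x'|}(V+\cL H)(x')dx'.
\]
Moreover, $\cL H=V\beta+\frac32s^2\beta^2+\frac12s^2\beta^3+O(\E^{-sT})$ uniformly in $x$. Therefore $1+\beta$ solves \eqref{veq} up to an error $O(\E^{-sT})$.

On a fixed interval $[b-\ell,b+\ell]\subset(0,1)$ both $v$ and $1+\beta$ tend to $1$ uniformly. So for large $s$ their difference $z$ satisfies $|z|\le1$ and $z''=\tilde Qz+O(\E^{-sT})$ with $\tilde Q\ge s^2/4$. By the maximum principle,
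\[
|z(x)|\le\frac{\cosh(s(x-b)/2)}{\cosh(s\ell/2)}+C\E^{-sT}.
\]
Together with \eqref{wb} this gives $\beta_1(b)-\beta_2(b)=O(\E^{-\delta s})$. By \eqref{laplace}, the function $y=Y_1-Y_2$ satisfies $y(b,t)=0$ for a.e.\ $t\in(0,\delta)$.

Put $f=V_1-V_2$ and $\Delta=\{(x,t):t\ge0,\ |x-b|+t\le\delta\}$, where $\delta<\min\{b,T\}$. Let
\[
d=\|f\|_{L^\infty(b,b+\delta)},\qquad m=\sup_{(x,t)\in\Delta}\int_0^t|y(x,t')|dt'.
\]
On $\Delta$ we have $|H_1-H_2|\le C(|f(x)|+m)$, and hence
\[
\big|y(x,t)+\tfrac12f(x+t)+\tfrac12f(x-t)\big|\le C\delta(d+m),
\]
with $C$ independent of $\delta$. Integration in $t$ shows that $m\le d$ if $\delta$ is small. Taking $x=b$, we then get $d\le4C\delta d$. Thus $d=0$ for small $\delta$, contrary to the maximality of $b$.
\end{proof}

\begin{theorem}\label{thmclass}
Let $q=\infty$, or let $2<q<\infty$ and assume the Riemann hypothesis. Suppose that $V_1,V_2\in\cV^q$ and $V_1\sim_aV_2$. Then $V_1(0)=V_2(0)$, $V_1'(0)=V_2'(0)$, and there is a unique $p\in\cP^q$ such that
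\beq\label{defp}
V_1''(x)-V_2''(x)=p(x)+O(x^{1/2})\quad\text{a.e.\ near }0.
\eeq
Moreover, $V_1=V_2$ a.e.\ on $(0,a)$ if and only if $p=0$.
\end{theorem}

\begin{proof}
Choose $b\le a$ such that $V_j\in W^{2,q}(0,b)$, and let $U_j\in W^{2,q}(0,1)$ be extensions of these restrictions. By Corollary \ref{coreasy}, $U_1\sim_bU_2$. Property {\bf I}, applied to $U_j-U_j(0)$ at the energy $E-U_j(0)$, gives
\[
N_{U_j}(E)=\frac{E-U_j(0)}{\sqrt2}+O(E^{-1/2}).
\]
Hence $U_1(0)=U_2(0)$, and we may assume that this value is $0$.

Since $\cF A_{U_j}(s)\to0$, property {\bf I} now implies $U_1'(0)=U_2'(0)$ and
\[
\cF[A_{U_1}-A_{U_2}](s)=\tO(\E^{-bs}).
\]
By {\bf II} and Lemma \ref{lemfermi}, $A_{U_1}-A_{U_2}=p$ a.e.\ on $(0,b)$ for some $p\in\cP^q$. In view of {\bf II}, this proves \eqref{defp}. An element of $\cP^q$ which tends to $0$ at the origin vanishes, so $p$ is unique.

If $V_1=V_2$ near $0$, then $p=0$ by uniqueness. Conversely, if $p=0$, then $V_1=V_2$ on $(0,b)$ by Lemma \ref{lemcausal}, and a.e.\ on $(0,a)$ by Lemma \ref{leminterior}.
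\end{proof}

\begin{theorem}[local Borg--Marchenko theorem]\label{thmC2}
Let $V_1,V_2\in L^\infty(0,1)$ be real and of class $C^2$ on some interval $[0,b]$, and let $0<a\le1$. Then $V_1=V_2$ a.e.\ on $(0,a)$ if and only if, for every $\eps>0$,
\[
N_{V_1}(E)-N_{V_2}(E)=O\big(\E^{-(1-\eps)a\sqrt{2E}}\big),\qquad E\to\infty.
\]
\end{theorem}

\begin{proof}
Necessity is Corollary \ref{coreasy}. For sufficiency apply Theorem \ref{thmclass} with $q=\infty$. By \eqref{defp}, the function $p$ has a limit at $0$. Since $p(2x)=p(x)$, it is constant, and since its mean is zero, it vanishes.
\end{proof}

\section{Additional properties of the data}

In this section we show that all the ambiguities left open by Theorem \ref{thmclass} do occur. The reason is that the kernel $A_V$ can be prescribed freely near $0$.

\begin{lemma}\label{lemexist}
Let $V_0\in W^{2,2}(0,1)$ and $p\in L^2(0,1)$ be real, with $V_0(0)=0$. There exist $a\in(0,1]$ and a real $V\in W^{2,2}(0,1)$ with $V(0)=0$ and $V'(0)=V_0'(0)$ such that
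\[
A_V=A_{V_0}+p\ \text{ on }(0,a),\qquad|V''-V_0''-p|\le Cx^{1/2}\ \text{ on }(0,1).
\]
There is $\delta>0$, depending only on $V_0$, such that one can take $a=1$ if $\|p\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
For real $f$ with $\|f\|_2\le1$, let $V_f$ have the same value and derivative at $0$ as $V_0$, and let $V_f''=V_0''+p+f$. All these potentials, and $V_0$ itself, lie in $\cH_K$ with
\[
K=|V_0'(0)|+\|V_0''\|_2+\max\{\|p\|_2,1\}+1.
\]
Put $\tau=\tau_1(K)$. By {\bf II}, it suffices to find a fixed point of the map
\[
\mathcal Tf=\mathbf 1_{(0,a)}(h_{V_0}-h_{V_f}).
\]
By {\bf III}, this map is a contraction with respect to $\|\cdot\|_{(\tau)}$. If $a$ is small, then by {\bf II} it preserves the set $\{\|f\|_\infty\le1\}$, which is complete in this norm. This proves the first claim.

If $\|p\|_\infty\le1$, then $K$ and $\tau$ do not depend on $p$. Let $\|p\|_\infty\le\delta:=\E^{-\tau}$ and $a=1$. On the ball $\|f\|_{(\tau)}\le\delta$ we have $\|f\|_2\le1$ and $\|\mathcal Tf\|_{(\tau)}\le\frac12\|p+f\|_{(\tau)}\le\delta$. So this ball contains a fixed point.
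\end{proof}

\begin{theorem}\label{thmnon}
Let $V_0\in C^{1,1}[0,1]$ be real and let $p\in\cP^\infty$. There exist $a\in(0,1]$ and a real $V\in C^{1,1}[0,1]$ such that
\[
V\sim_aV_0,\qquad V''-V_0''=p+O(x^{1/2}).
\]
These two conditions determine $V$ on $(0,a)$. If $\|p\|_\infty$ is small enough, one can take $a=1$.
\end{theorem}

\begin{proof}
We may assume that $V_0(0)=0$. Take $V$ from Lemma \ref{lemexist}. Its second derivative is bounded. By Lemma \ref{lemfermi}\,(i),
\[
\cF[A_V-A_{V_0}](s)=\cF p(s)+O(\E^{-as})=O(\E^{-as}).
\]
Property {\bf I} gives $V\sim_aV_0$. Uniqueness follows from Theorem \ref{thmclass}.
\end{proof}

For example, for small $c\ne0$ there is a $C^{1,1}$ potential with
\[
V''(x)=c\cos(2\pi\log_2x)+O(x^{1/2})
\]
and $V\sim_1 0$. It does not vanish identically on any interval $(0,b)$. Hence $C^2$ cannot be replaced by $C^{1,1}$ in Theorem \ref{thmC2}. Note that these examples concern the local theorem: we do not claim that $N_V$ and $N_{V_0}$ are exactly equal.

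The space $\cP^\infty$ comes from the zeros $1+2\pi\I n/\log2$, $n\ne0$, of $(1-2^{1-z})\zeta(z)$. The zeros of $\zeta$ itself become visible when $V''$ is allowed to be unbounded.

\begin{theorem}\label{thmRH}
The Riemann hypothesis is equivalent to the following statement. If $V_1,V_2\in W^{2,q}(0,1)$ are real, where $q>2$, and $V_1\sim_aV_2$ for some $a>0$, then $V_1(x)-V_2(x)=O(x^2)$ as $x\to0$.
\end{theorem}

\begin{proof}
Under the Riemann hypothesis the statement follows from Theorem \ref{thmclass}, because $\int_0^x|p|=O(x)$ for $p\in\cP^q$.

Conversely, let $\zeta(\rho)=0$ with $1/2<\re\rho<1$, and put $p(x)=\re x^{\rho-1}$. Then $p\in L^q(0,1)$ for some $q>2$, and for $s>0$,
\[
\cF p(s)=\re\big(s^{-\rho}\,\Gamma(\rho)(1-2^{1-\rho})\zeta(\rho)\big)=0.
\]
Lemma \ref{lemexist} with $V_0=0$ provides $V\in W^{2,q}(0,1)$ with $A_V=A_0+p$ on some interval $(0,a)$. As in the proof of Theorem \ref{thmnon}, we obtain $V\sim_a0$. On the other hand,
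\[
V(x)=\re\frac{x^{\rho+1}}{\rho(\rho+1)}+O(x^{5/2}),
\]
and this is not $O(x^2)$.
\end{proof}

\end{document}
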